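\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\tb}{\hat{e}}
\newcommand{\pos}{\mathrm{pos}}
\renewcommand{\neg}{\mathrm{neg}}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\osc}{osc}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1.} (#2)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The surface tension of chirality transitions]{The antiferromagnetic $XY$ model on the triangular lattice: The surface tension of chirality transitions}
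\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At the surface scaling, the antiferromagnetic $XY$ model on the triangular lattice is known to $\Gamma$-converge to an interfacial energy whose density is defined through an asymptotic cell problem. We compute this density in every direction. It is a crystalline norm, and its Wulff shape is a regular hexagon. We also find the next term in the expansion of the cell problem, of order $\e|\log\e|$, with its exact constant and an error of order $\e$.
\end{abstract}

\maketitle

\section{Introduction}

Three planar spins cannot be pairwise opposite. For this reason the antiferromagnetic $XY$ model on the triangular lattice is frustrated, and its ground states form two families, which no rotation of the spins can exchange~\cite{LJNL,MS}. The families are told apart by the \emph{chirality}, which equals $1$ on one of them and $-1$ on the other. Regions of opposite chirality are separated by walls. In this paper we determine the energy per unit length of a wall as a function of its orientation.

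Let $\L_\e$ be the triangular lattice of spacing $\e$, with lattice directions $\tb_1,\tb_2,\tb_3$. At the surface scaling, the energy of a spin field $u\colon\L_\e\to\S^1$ in a domain $\Omega$ is
\[
F_\e(u,\Omega)=\e\sum_{T\subset\Omega}|u(x)+u(y)+u(z)|^2,
\]
where the sum is over the plaquettes $T$, with vertices $x,y,z$. Bach, Cicalese, Kreutz, and Orlando~\cite{BCKO} proved that these energies, seen as functionals of the chirality $\chi$, $\Gamma$-converge to $\int_{J_\chi}\varphi(\nu_\chi)\d\H^1$. The density $\varphi(\nu)$ is the limit of the minimal energy $m_\e(\nu)$ in a unit square with a side orthogonal to $\nu$, when ground states of opposite chirality are prescribed on the two halves of the boundary. Their result does not give the value of $\varphi$ in any direction, nor a rate of convergence for $m_\e(\nu)$. The same authors later treated the vortex regime, where only one chirality survives~\cite{BCKO2}. Explicit limit energies for chirality transitions were found in~\cite{CS,CFO} for other models, in a regime where the transition layer is much wider than the lattice spacing. Here the layer is one plaquette wide. Crystallinity of the limit density is known for periodic ferromagnetic Ising systems of finite range~\cite{CK}, but that theory does not cover continuous spins.

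Our main result, Theorem~\ref{thm:main}, is the formula
\begin{equation}\label{intro:phi}
\varphi(\nu)=\frac83\max_{\alpha=1,2,3}|\langle\nu,\tb_\alpha^\perp\rangle|\qquad\text{for every }\nu\in\S^1.
\end{equation}
It follows from a sharper statement, Theorem~\ref{thm:expansion}, which gives in particular
\begin{equation}\label{intro:expansion}
m_\e(\nu)=\varphi(\nu)+\frac{2\pi}{3\sqrt3}\,\e|\log\e|+O(\e)\,,
\end{equation}
uniformly in $\nu$.

The walls that we use for the upper bound are known in physics. According to Korshunov and Uimin~\cite{KU} (see also the account in~\cite{Kor}), the ground state on one side of a straight wall is obtained from the one on the other side by exchanging two sublattices and rotating all spins by $\pi$. The relative phase of the two sides is thus fixed modulo $2\pi/3$, and kinks on a wall behave as fractional vortices. To our knowledge, it has not been proved before that these walls are optimal, or that in every other direction nothing is better than a broken line made of them. The logarithmic term in~\eqref{intro:expansion} arises because the boundary data of~\cite{BCKO} do not have the relative phase that the walls select.

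The main difficulty is the lower bound. Two adjacent plaquettes of opposite chirality can cost as little as $\frac53\e$, cf.~\cite[Lemma~3.2]{BCKO}, whereas the optimal walls cost $2\e$ per pair. Slicing along lattice directions is not enough either: even with the constant $2$ in each slice it yields only $\varphi(\tb_1^\perp)\ge2$, while $\varphi(\tb_1^\perp)=\frac83$. We bound instead the energy of each plaquette from below by a discrete divergence. This is a classical strategy, see~\cite{HS,CDKM} on lattices and~\cite{JK} in the continuum. The new point is the construction of a divergence that is exact on two families of walls at once (Proposition~\ref{prop:calibration}). It gives $m_\e(\nu)\ge\varphi(\nu)-C\e$ directly.

To reach~\eqref{intro:expansion} we study the excess of the energy over this divergence. Where the excess is small, the field $\pm u^3$, with suitable signs, is continuous across the walls (Lemma~\ref{lem:phase}). Away from the walls the excess controls its Dirichlet energy with the sharp constant (Lemma~\ref{lem:bulk}). We then integrate over half-circles, as is done for Ginzburg--Landau vortices~\cite{BBH}.

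\section{Setting of the problem and statement of the main results}

\subsection{General notation}
The set $\Omega\subset\R^2$ is open, bounded, and Lipschitz. We identify $\R^2$ with $\mathbb C$, write $\iota$ for the imaginary unit, and set $v^\perp:=\iota v$ and $v\times w:=\langle v^\perp,w\rangle$. For $\nu\in\S^1$ and $\ell>0$ we let
\[
Q^\nu_\ell:=\{x\colon|\langle x,\nu\rangle|<\ell/2,\ |\langle x,\nu^\perp\rangle|<\ell/2\}\,,\qquad Q^\nu:=Q^\nu_1 .
\]
The letter $C$ and the symbol $O(\cdot)$ stand for absolute constants, which may change from line to line.

\subsection{The lattice and the energy}
Let $\tb_1=(1,0)$, $\tb_2=\frac12(1,\sqrt3)$, $\tb_3=\frac12(-1,\sqrt3)$, and let $\L:=\Z\tb_1+\Z\tb_2$, $\L_\e:=\e\L$. We orient the three lattice directions as
\[
d_1:=\tb_1\,,\qquad d_2:=\tb_3\,,\qquad d_3:=-\tb_2\,,
\]
so that $d_1+d_2+d_3=0$. The sublattices are $\L^1:=\Z(\tb_1+\tb_2)+\Z(\tb_2+\tb_3)$, $\L^2:=\L^1+\tb_1$, and $\L^3:=\L^1+\tb_2$. Translation by any $d_\alpha$ permutes them cyclically. By a \emph{triangle} we mean a closed plaquette of the lattice. For $u\colon\L_\e\to\S^1$ and $A\subset\R^2$ we set
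\[
F_\e(u,A):=\e\sum_{T\subset A}|u(\e i)+u(\e j)+u(\e k)|^2,
\]
where $\e i,\e j,\e k$ are the vertices of the triangle $T$, with $i\in\L^1$, $j\in\L^2$, $k\in\L^3$.

\subsection{Chirality and bond angles}
The chirality $\chi(u)$ is the function equal on $T$ to
\[
\tfrac{2}{3\sqrt3}\big(u(\e i)\times u(\e j)+u(\e j)\times u(\e k)+u(\e k)\times u(\e i)\big)\,.
\]
The reference ground states, of chirality $1$ and $-1$, are $u^\pos_\e:=\exp(2\pi\iota(\alpha-1)/3)$ on $\e\L^\alpha$ and its complex conjugate $u^\neg_\e$. We drop the index when $\e=1$.

Let $\e=1$. A side $e=[x;x+d_\alpha]$ is said to be of \emph{type} $\alpha$, and its \emph{bond angle} $\theta_e\in(-\pi,\pi]$ is defined by
\begin{equation}\label{def:theta}
u(x+d_\alpha)=-\exp(-\iota\theta_e)\,u(x)\,.
\end{equation}
A triangle $T$ has one side of each type, and these form an oriented cycle. Hence its bond angles $\theta(T)=(\theta_1,\theta_2,\theta_3)$, listed by type, satisfy
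\begin{equation}\label{eq:constraint}
\theta_1+\theta_2+\theta_3\equiv\pi\pmod{2\pi}\,.
\end{equation}
The energy of $T$ is $W_T:=W(\theta(T))$, where
\[
W(\theta):=3-2\cos\theta_1-2\cos\theta_2-2\cos\theta_3\,.
\]
Under~\eqref{eq:constraint}, $W$ is nonnegative and vanishes only at $\pm\theta^\circ$, where $\theta^\circ:=(\frac\pi3,\frac\pi3,\frac\pi3)$. These are the bond angles of $u^\pos$ and $u^\neg$, respectively.

\subsection{Statement of the main results}
For $\chi\in L^1(\Omega)$ let
\[
F_\e(\chi):=\inf\{F_\e(u,\Omega)\colon\chi(u)=\chi\text{ in }\Omega\}\,,\qquad\inf\emptyset:=+\infty\,.
\]
Let $\partial^\pm_\e Q^\nu:=\{x\in\L_\e\colon\pm\langle x,\nu\rangle\ge3\e,\ \dist(x,\partial Q^\nu)\le3\e\}$. We allow a relative phase $\omega\in\R$ in the cell problem and set
\[
m_\e(\nu,\omega):=\min\big\{F_\e(u,Q^\nu)\colon u=u^\pos_\e\text{ on }\partial^+_\e Q^\nu,\ u=\exp(\iota\omega)u^\neg_\e\text{ on }\partial^-_\e Q^\nu\big\}\,.
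\]
The only result that we take from~\cite{BCKO} is its main theorem.

\begin{theorem}[\cite{BCKO}]\label{thm:BCKO}
The functionals $F_\e$ $\Gamma$-converge in $L^1(\Omega)$ to the functional equal to $\int_{J_\chi}\varphi(\nu_\chi)\d\H^1$ on $BV(\Omega;\{-1,1\})$ and to $+\infty$ elsewhere, where $\varphi(\nu):=\lim_{\e\to0}m_\e(\nu,0)$.
\end{theorem}

Here $J_\chi$ is the jump set of $\chi$ and $\nu_\chi$ is its normal. We define
\[
\Phi(\nu):=\frac83\max_{\alpha=1,2,3}|\langle\nu,\tb_\alpha^\perp\rangle|\,,\qquad
\mu(\omega):=\dist\Big(\omega,\frac\pi3+\frac{2\pi}3\Z\Big)\in\Big[0,\frac\pi3\Big]\,.
\]

\begin{theorem}\label{thm:main}
We have $\varphi=\Phi$. Thus the functionals $F_\e$ $\Gamma$-converge in $L^1(\Omega)$ to
\[
F(\chi)=\begin{cases}\displaystyle\frac83\int_{J_\chi}\max_{\alpha=1,2,3}|\langle\nu_\chi,\tb_\alpha^\perp\rangle|\d\H^1&\text{if }\chi\in BV(\Omega;\{-1,1\})\,,\\[2mm]+\infty&\text{otherwise.}\end{cases}
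\]
\end{theorem}

\begin{theorem}\label{thm:expansion}
There is a constant $C$ such that for all $\nu\in\S^1$, $\omega\in\R$, and $\e\in(0,1)$
\[
\Big|\,m_\e(\nu,\omega)-\Phi(\nu)-\frac{2\sqrt3}{\pi}\,\mu(\omega)^2\,\e|\log\e|\,\Big|\le C\e\,.
\]
\end{theorem}

Theorem~\ref{thm:main} follows from Theorems~\ref{thm:BCKO} and~\ref{thm:expansion}. The two inequalities in Theorem~\ref{thm:expansion} are Propositions~\ref{prop:lower} and~\ref{prop:upper}.

\begin{remark}
The function $\Phi$ is the support function of the regular hexagon with vertices $\pm\frac83\tb_\alpha^\perp$, which is therefore the Wulff shape. On $\S^1$ its minimum $4/\sqrt3$ is attained at $\pm\tb_\alpha$, and its maximum $8/3$ at $\pm\tb_\alpha^\perp$.
\end{remark}

\begin{remark}
The logarithmic term vanishes exactly for the three relative phases described in~\cite{KU,Kor}, whatever the direction $\nu$. It is largest for the choice $\omega=0$ of~\cite{BCKO}, which gives~\eqref{intro:expansion}.
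\end{remark}

\begin{remark}\label{rem:scaling}
In the proofs we work on $\L$. We set $\ell:=1/\e$, which we may assume large, and $Q:=Q^\nu_\ell$. We call $u\colon\L\to\S^1$ \emph{admissible} if, at the lattice points with $\dist(x,\partial Q)\le3$, it equals $u^\pos$ when $\langle x,\nu\rangle\ge3$ and $\exp(\iota\omega)u^\neg$ when $\langle x,\nu\rangle\le-3$. Then $m_\e(\nu,\omega)$ is $\e$ times the minimum of $F_1(u,Q)$ over admissible $u$. We also write
\[
\mu:=\mu(\omega)\,,\qquad z^\pm:=\pm\tfrac\ell2\nu^\perp,\qquad r(x):=\dist(x,\{z^+,z^-\})\,,\qquad r_T:=\min_Tr\,.
\]
\end{remark}

\section{A discrete calibration}

For $s\in\R$ let
\[
D(s):=2-2\cos\big(s-\tfrac\pi3\big)\,,\qquad U(s):=D(s)\cos s\,.
\]
On $[0,\pi]$ we define the continuous functions
\[
p:=\begin{cases}U&\text{on }[0,\frac\pi3]\,,\\ D&\text{on }[\frac\pi3,\frac{5\pi}6]\,,\\2&\text{on }[\frac{5\pi}6,\pi]\,,\end{cases}
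\qquad\qquad
q:=\begin{cases}U&\text{on }[0,\frac\pi2]\,,\\0&\text{on }[\frac\pi2,\pi]\,.\end{cases}
\]
They satisfy $0\le q\le1$, $0\le p\le2$, $U\le q$, and $U\le p\le D$. Moreover, $p=U$ only on $[0,\frac\pi3]$. The functions
\[
f(s):=1+\frac s\pi-p(s)\,,\qquad g(s):=1-\frac s\pi-q(s)
\]
vanish at $0$ and $\pi$, and we extend them to odd $2\pi$-periodic functions. Note that $f(\frac\pi3)=\frac43$ and $g(\frac\pi3)=\frac23$. Finally, let
\[
S(\theta):=f(\theta_1)-g(\theta_2)-g(\theta_3)\,.
\]

\begin{proposition}\label{prop:calibration}
If $\theta$ satisfies~\eqref{eq:constraint}, then $|S(\theta)|\le W(\theta)$. If $S(\theta)=W(\theta)$, then, modulo $2\pi$ and up to exchanging $\theta_2$ and $\theta_3$, the triple $\theta$ is one of
\begin{equation}\label{eq:list}
\begin{gathered}
\theta^\circ,\qquad-\big(0,\tfrac\pi2,\tfrac\pi2\big)\,,\qquad-\big(a,\tfrac{\pi-a}2,\tfrac{\pi-a}2\big)\ \text{ with }a\in\big[\tfrac\pi3,\tfrac{5\pi}6\big]\,,\\
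\big(\tfrac\pi3-\gamma,-\gamma,\tfrac{2\pi}3+2\gamma\big)\,,\quad-\big(-\gamma,\tfrac\pi3-\gamma,\tfrac{2\pi}3+2\gamma\big)\ \text{ with }\gamma\in\big[0,\tfrac\pi6\big]\,.
\end{gathered}
\end{equation}
\end{proposition}

The proof rests on four identities.

\begin{lemma}\label{lem:identities}
Let $a,b,c\in\R$ with $a+b+c=\pi$. Set $W:=W(a,b,c)$, $t:=\frac{b-c}2$, $\xi:=2\sin\frac a2$, and $\kappa:=\cos(\frac{2\pi}3-a)$. Then
\begin{align}
W+U(-a)+U(b)-2&=-D(b-a)\cos c\,,\label{id1}\\
W+U(b)-U(a)&=2(1-\cos a)^2-D(b-a)\cos c\,,\label{id2}\\
W+U(b)+U(c)-D(a)&=4\kappa\sin^2t\,,\label{id3}\\
W-U(b)-U(c)+D(a)&=2(1-\xi\cos t)^2+2D(a)\sin^2t\,.\label{id4}
\end{align}
\end{lemma}

\begin{proof}
We have $U(s)=2\cos s-\frac12-\cos(2s-\frac\pi3)$. The left-hand side of~\eqref{id1} therefore equals
\[
-2\cos c-\cos\big(2a+\tfrac\pi3\big)-\cos\big(2b-\tfrac\pi3\big)=-2\cos c-2\cos(a+b)\cos\big(b-a-\tfrac\pi3\big)\,,
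\]
and~\eqref{id1} follows from $\cos(a+b)=-\cos c$. Since $U(a)+U(-a)=2-2(1-\cos a)^2$, we also get~\eqref{id2}. Next, the sum-to-product formulas give
\begin{equation}\label{eq:Wxi}
W=1+\xi^2-2\xi\cos t\,,\quad U(b)+U(c)=2\xi\cos t-1-2\kappa\cos2t\,,\quad D(a)=\xi^2-2\kappa\,.
\end{equation}
These imply~\eqref{id3}. They also show that the left-hand side of~\eqref{id4} is $2+2D(a)-4\xi\cos t+4\kappa\cos^2t$. Substituting $2\kappa=\xi^2-D(a)$ yields~\eqref{id4}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:calibration}]
The function $W$ is even, $S$ is odd, and both are $2\pi$-periodic in each variable. So it suffices to consider $\theta\in[-\pi,\pi]^3$ with $\theta_1+\theta_2+\theta_3=\pi$, to prove that $W\pm S\ge0$, and to locate the zeros of both functions. The zeros of $W+S$ enter~\eqref{eq:list} with a minus sign. At most one entry of $\theta$ is negative, and $\theta_2,\theta_3$ play symmetric roles.

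In Steps~1 and~2 we let $\theta=(a,b,c)$ with $a\ge0$ and $0\le b\le c$. Then $b\le\frac\pi2$, the linear terms in $S$ cancel, and
\begin{equation}\label{eq:Spos}
S=U(b)+q(c)-p(a)\,.
\end{equation}

\step{1}{Nonnegative entries, $W-S\ge0$} If $c\ge\frac\pi2$, then~\eqref{id2} with $a$ and $b$ exchanged gives
\[
W-S=\big(p(a)-U(a)\big)+2(1-\cos b)^2-D(a-b)\cos c\ge0\,.
\]
Equality forces $a\le\frac\pi3$ and $b=0$, hence $\cos c<0$ and $\theta=(\frac\pi3,0,\frac{2\pi}3)$.

Let now $c<\frac\pi2$. If $a>\frac{5\pi}6$, then $S\le0<W$. If $a\in[\frac\pi3,\frac{5\pi}6]$, then $W-S$ is the right-hand side of~\eqref{id4}, which is nonnegative and vanishes only at $\theta^\circ$. If $a<\frac\pi3$, we have
\[
1-\xi\cos t\ge1-\xi=\int_a^{\pi/3}\cos\tfrac s2\d s\ge\tfrac{\sqrt3}2\big(\tfrac\pi3-a\big)\ge\tfrac{\sqrt3}2\sqrt{D(a)}\,.
\]
Thus~\eqref{id4} gives $W-S\ge\frac32D(a)-(1-\cos a)D(a)\ge D(a)>0$.

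\step{2}{Nonnegative entries, $W+S\ge0$} If $a\ge\frac\pi6$, then $\kappa\ge0$, and by~\eqref{id3}
\[
W+S=4\kappa\sin^2t+\big(D(a)-p(a)\big)+\big(q(c)-U(c)\big)\ge0\,.
\]
Equality forces $a\in[\frac\pi3,\frac{5\pi}6]$, and then $t=0$.

If $a<\frac\pi6$ and $c\ge\frac\pi2$, then $W+S$ is the right-hand side of~\eqref{id2}. It is nonnegative and vanishes only at $(0,\frac\pi2,\frac\pi2)$ and $(0,\frac\pi3,\frac{2\pi}3)$.

If $a<\frac\pi6$ and $c<\frac\pi2$, then $\kappa<0$ and $2|t|=a+2c-\pi<a$, so that $2\sin^2t\le1-\cos a$. By~\eqref{id3} and~\eqref{eq:Wxi},
\[
W+S=4\kappa\sin^2t+(1-\cos a)D(a)\ge(1-\cos a)\,\xi^2>0\,.
\]

In the remaining steps one entry is $-\gamma<0$. The other two then lie in $[\gamma,\pi]$ and add up to $\pi+\gamma$. The first formula in~\eqref{eq:Wxi}, with $\xi=-2\sin\frac\gamma2<0$ and $|t|\le\frac\pi2$, shows that $W>1$.

\step{3}{The first entry is negative} Let $\theta=(-\gamma,b,c)$ with $b\le c$. Then $c>\frac\pi2$ and $S=p(\gamma)+q(b)-2\le1<W$. By~\eqref{id1},
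\[
W+S\ge W+U(\gamma)+U(b)-2=-D(b+\gamma)\cos c\ge0\,.
\]
Equality forces $b=\frac\pi3-\gamma$, so that $c=\frac{2\pi}3+2\gamma$ and $\gamma\le\frac\pi6$.

\step{4}{The second entry is negative} Let $\theta=(a,-\gamma,c)$. Then $S=2-p(a)-q(\gamma)+q(c)\ge-1>-W$. If $c\ge\frac\pi2$, then~\eqref{id1} for the triple $(-\gamma,a,c)$ gives
\[
W-S\ge\big(p(a)-U(a)\big)-D(a+\gamma)\cos c\ge0\,.
\]
Equality forces $a\le\frac\pi3$, hence $\cos c<0$ and $a=\frac\pi3-\gamma$. Again $c=\frac{2\pi}3+2\gamma$ and $\gamma\le\frac\pi6$.

If $c<\frac\pi2$, then $a>\pi-c>\frac\pi2$. By~\eqref{id1} for the triple $(-\gamma,c,a)$ we have $W-2+U(\gamma)+U(c)\ge0$, whence $W-S\ge p(a)-2U(c)$. Since $D$ increases on $[\frac\pi3,\pi]$,
\[
D(a)\ge D(\pi-c)=D(c)+2\cos c\,.
\]
Therefore $p(a)=\min\{D(a),2\}\ge2\cos c>2U(c)$, because $D(c)<1$ for $0<c<\frac\pi2$. So $W-S>0$.
\end{proof}

\section{Lower bound}

We use the notation of Remark~\ref{rem:scaling}.

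\begin{proposition}\label{prop:lower}
Every admissible $u$ satisfies
\[
F_1(u,Q)\ge\Phi(\nu)\ell+\frac{2\sqrt3}\pi\mu^2\log\ell-C\,.
\]
\end{proposition}

After a cyclic relabeling of $d_1,d_2,d_3$ we may assume that $\Phi(\nu)=\frac83|\langle\nu,d_1^\perp\rangle|$. Let $\varsigma:=\sign\langle\nu,d_1^\perp\rangle$. We set $s_T:=-\varsigma$ on upward triangles and $s_T:=\varsigma$ on downward ones. Triangles with a common side have opposite signs, and the outer normal to $T$ on its side of type $\alpha$ is $\varsigma s_Td_\alpha^\perp$. We define the \emph{excess} of $T$ by
\[
\Delta_T:=W_T-s_TS(\theta(T))=(W-S)\big(s_T\theta(T)\big)\,.
\]
By Proposition~\ref{prop:calibration} we have $0\le\Delta_T\le2W_T\le18$.

The first lemma already gives $\varphi\ge\Phi$. The rest of the section is needed only for the logarithmic term.

\begin{lemma}\label{lem:flux}
If $u$ is admissible, then
\begin{equation}\label{eq:flux}
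F_1(u,Q)=\Phi(\nu)\ell+\sum_{T\subset Q}\Delta_T+O(1)\,.
\end{equation}
Moreover, for every $\gamma>0$ there is $C_\gamma$ such that
\begin{equation}\label{eq:weighted}
\sum_{T\subset Q}(1+r_T)^{-1-\gamma}\,W_T\le C_\gamma+\sum_{T\subset Q}(1+r_T)^{-1-\gamma}\Delta_T\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $P$ be the union of the triangles contained in $Q$, with outer normal $n$. In $\sum_{T\subset Q}s_TS(\theta(T))$ the contributions of the interior sides cancel. The sides on $\partial P$ lie within distance $1$ of $\partial Q$. With a bounded number of exceptions they thus have bond angle $\frac\pi3\sign\langle x,\nu\rangle$.

Let $\zeta:=\frac43\varsigma d_1^\perp$. The numbers $f(\frac\pi3),-g(\frac\pi3),-g(\frac\pi3)$ equal $\frac43\langle d_1^\perp,d_\alpha^\perp\rangle$ for $\alpha=1,2,3$. So a side on $\partial P$ with bond angle $\pm\frac\pi3$ contributes $\pm\langle\zeta,n\rangle$. The divergence theorem on the two halves of $P$ gives
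\[
\sum_{T\subset Q}s_TS(\theta(T))=\int_{\partial P}\sign\langle x,\nu\rangle\,\langle\zeta,n\rangle\d\H^1+O(1)=2\langle\zeta,\nu\rangle\ell+O(1)\,,
\]
which is~\eqref{eq:flux}.

For~\eqref{eq:weighted} we insert the weights $(1+r_T)^{-1-\gamma}$ in the same sum. Since $f$ and $g$ are bounded, an interior side of $T$ contributes at most $C_\gamma(1+r_T)^{-2-\gamma}$, and a side on $\partial P$ at most $C(1+r_T)^{-1-\gamma}$. Both sums are bounded independently of $\ell$.
\end{proof}

We now describe the configurations of small excess. Let
\[
Z:=\Big\{\pm\theta^\circ,\ \big(\tfrac\pi3,0,\tfrac{2\pi}3\big),\ \big(\tfrac\pi3,\tfrac{2\pi}3,0\big),\ -\big(0,\tfrac\pi3,\tfrac{2\pi}3\big),\ -\big(0,\tfrac{2\pi}3,\tfrac\pi3\big)\Big\}\,.
\]

\begin{lemma}\label{lem:rigidity}
There is $\beta\in(0,1)$ with the following property. For every spin field and every triangle $T$, with neighbors $T_1,T_2,T_3$ across its sides of type $1,2,3$,
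\[
\dist\big(s_T\theta(T),Z\big)\le C\big(\Delta_T+\Delta_{T_1}+\Delta_{T_2}+\Delta_{T_3}\big)^\beta.
\]
\end{lemma}

\begin{proof}
Suppose first that the four excesses vanish. Then $s_T\theta(T)$ and $-s_T\theta(T_\alpha)$ all appear in~\eqref{eq:list}, up to exchanging the last two entries. The first entries of the triples in~\eqref{eq:list} lie in $I:=[-\frac{5\pi}6,-\frac\pi3]\cup[0,\frac\pi3]$. Since $T$ and $T_1$ share their first bond angle, this angle belongs to $I\cap(-I)=\{0,\pm\frac\pi3\}$. Hence $s_T\theta(T)\in Z$ or $s_T\theta(T)=-(0,\frac\pi2,\frac\pi2)$. In the latter case $-s_T\theta(T_2)$ would have an entry equal to $\frac\pi2$, which does not occur in~\eqref{eq:list}. So $s_T\theta(T)\in Z$.

We conclude by the \L ojasiewicz inequality~\cite[Theorem~6.4]{BM}: if $h_1,h_2$ are continuous subanalytic functions on a compact subanalytic set and $h_1^{-1}(0)\subset h_2^{-1}(0)$, then $|h_2|\le C|h_1|^\beta$ for some $C,\beta>0$. We apply it on the subset of $[-\pi,\pi]^9$ where the nine bond angles of the four triangles satisfy the constraints~\eqref{eq:constraint}. This set is a finite union of polytopes. The sum of the excesses and the distance from $Z$ are continuous and piecewise given by analytic or semialgebraic expressions, hence subanalytic. As they are bounded, we can take $\beta<1$.
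\end{proof}

We call $T$ \emph{regular} if $\dist(s_T\theta(T),Z)<\frac\pi6$. For a side $e$ of a regular triangle, let $\bar\theta_e$ be the multiple of $\frac\pi3$ nearest to $\theta_e$, and let $\delta_e:=\theta_e-\bar\theta_e$. Then $s_T\bar\theta(T)\in Z$, and the entries of $\delta(T)$ add up to zero. The nonzero entries of $\bar\theta(T)$ have a common sign, which we denote by $\sigma_T$.

A regular triangle is \emph{flat} if $\bar\theta(T)=\pm\theta^\circ$, and is a \emph{wall triangle} otherwise. Wall triangles satisfy $W_T\ge1/C$. Each of them has one side with $\bar\theta_e=0$, its \emph{null side}, and one with $|\bar\theta_e|=\frac{2\pi}3$. The common vertex of these two sides is its \emph{tip}. From the definition of $Z$ we read that, in a wall triangle,
\begin{equation}\label{eq:type}
\text{the side of type $1$ has }\ |\bar\theta_e|=\tfrac\pi3\ \text{ if }s_T\sigma_T=1\,,\qquad\bar\theta_e=0\ \text{ if }s_T\sigma_T=-1\,.
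\end{equation}

At the vertices $x$ of a regular triangle $T$ we set
\[
V_T(x):=\begin{cases}-\sigma_T\,u(x)^3&\text{if $T$ is a wall triangle and $x$ is its tip,}\\ \sigma_T\,u(x)^3&\text{otherwise.}\end{cases}
\]
By~\eqref{def:theta}, along each side $e=[x;x+d_\alpha]$ of $T$ we have $V_T(x+d_\alpha)=\exp(-3\iota\delta_e)V_T(x)$. We can thus extend $V_T$ to $T$ as $\exp(\iota\vartheta)$, with $\vartheta$ affine and $\langle\nabla\vartheta,d_\alpha\rangle=-3\delta_\alpha(T)$. Since $\sum_\alpha\langle v,d_\alpha\rangle^2=\frac32|v|^2$ and $|T|=\frac{\sqrt3}4$,
\begin{equation}\label{eq:dirichlet}
\frac1{3\sqrt3}\int_T|\nabla V_T|^2\d x=\frac12|\delta(T)|^2.
\end{equation}

\begin{lemma}\label{lem:phase}
Let $T\ne T'$ share a side $e$, and assume that all triangles touching $e$ are regular. Then $V_T=V_{T'}$ on $e$.
\end{lemma}

\begin{proof}
It suffices to prove equality at one endpoint of $e$. If $\bar\theta_e\ne0$, then $\sigma_T=\sigma_{T'}$. If $|\bar\theta_e|=\frac\pi3$, no endpoint of $e$ is a tip of $T$ or $T'$, and we are done.

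Let $|\bar\theta_e|=\frac{2\pi}3$. By~\eqref{eq:type}, $e$ is not of type $1$. The sides of type $1$ of $T$ and $T'$ are then opposite sides of the rhombus $T\cup T'$. As $s_T=-s_{T'}$, exactly one of them is null, again by~\eqref{eq:type}. The null sides of $T$ and $T'$ are therefore not parallel, and they meet at an endpoint of $e$. So $T$ and $T'$ have the same tip, and the claim follows.

Let $\bar\theta_e=0$. By~\eqref{eq:type}, the product $s_T\sigma_T$ is determined by the type of $e$. Hence $\sigma$ changes sign across a null side, and it remains to show that the tips of $T$ and $T'$ are different endpoints of $e$. Suppose that both are equal to $x$, and list the triangles around $x$ in cyclic order as $T^1=T,T^2,\dots,T^6=T'$. By the previous case, $T^2$ and $T^5$ also have tip $x$. So the sides $T^2\cap T^3$ and $T^4\cap T^5$ are null, and
\[
\sigma_{T^3}=-\sigma_T\,,\qquad\sigma_{T^4}=-\sigma_{T'}=\sigma_T\,.
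\]
Then $T^3\cap T^4$ must be null too. This gives $T^3$ two null sides, a contradiction.
\end{proof}

A flat triangle $T$ is called \emph{leading} if $s_T\sigma_T=-1$. Its \emph{partner} is its neighbor across the side of type $1$. Of two flat triangles sharing a side, exactly one is leading. We fix $k\in\N$ such that $(3/2)^k\beta\ge\frac12$ and $k\ge1$, and we set
\[
\Lambda_T:=\sum_{\dist(T',T)\le k+1}\Delta_{T'}\,.
\]

\begin{lemma}\label{lem:bulk}
There is $\tau\in(0,1]$ such that, if $\Lambda_T\le\tau$, then every triangle within distance $k$ of $T$ is regular and satisfies $|\delta|\le C\Lambda_T^\beta$. If in addition all these triangles are flat, then
\begin{equation}\label{eq:pair}
|\delta(T')|^2\le\Delta_{T'}+\Delta_{T''}+C\Lambda_T^{3/2}
\end{equation}
for every leading triangle $T'$ that contains a side of $T$, where $T''$ is the partner of $T'$.
\end{lemma}

\begin{proof}
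The first assertion follows from Lemma~\ref{lem:rigidity}. For the second, consider any leading triangle $T'$ with a flat partner $T''$. Write their bond angles as $\sigma_{T'}(a,b',c')$ and $\sigma_{T'}(a,b'',c'')$, with all entries in $(\frac\pi6,\frac\pi2)$. By~\eqref{eq:Spos}, \eqref{id3}, and~\eqref{id4}, the terms $p(a)$ cancel in the sum of the two excesses, and
\[
\Delta_{T'}+\Delta_{T''}=4\kappa\sin^2t'+2(1-\xi\cos t'')^2+2D(a)\sin^2t'',
\]
where $t'=\frac{b'-c'}2$ and $t''=\frac{b''-c''}2$. Let $M:=\max\{|\delta(T')|,|\delta(T'')|\}$. A Taylor expansion gives
\begin{equation}\label{eq:taylor}
\Delta_{T'}+\Delta_{T''}=2(t')^2+\tfrac32\big(a-\tfrac\pi3\big)^2+O(M^3)=|\delta(T')|^2+O(M^3)\,.
\end{equation}

For $0\le j\le k$, let $M_j$ be the maximum of $|\delta|$ over the triangles within distance $j$ of $T$. Let $j<k$ and let $\widetilde T$ be one of them. Each side of $\widetilde T$ belongs to a leading triangle, and both this triangle and its partner touch $\widetilde T$. Hence~\eqref{eq:taylor} yields
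\[
M_j^2\le C\Lambda_T+CM_{j+1}^3\,.
\]
Starting from $M_k\le C\Lambda_T^\beta$ and iterating $k$ times, we obtain $M_0\le C\Lambda_T^{1/2}$. Now~\eqref{eq:pair} follows from~\eqref{eq:taylor}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
By~\eqref{eq:flux} we have to show that
\begin{equation}\label{eq:goal}
\sum_{T\subset Q}\Delta_T\ge\frac{2\sqrt3}\pi\mu^2\log\ell-C\,.
\end{equation}
Without changing the energy in $Q$, we redefine $u$ outside $Q$ as $u^\pos$ where $\langle x,\nu\rangle\ge0$ and as $\exp(\iota\omega)u^\neg$ elsewhere. For a large absolute constant $r_0$ we consider the union of two half-annuli
\[
A:=\{x\in\overline Q\colon r_0\le r(x)\le\ell/4\}\,.
\]
We choose $r_0$ so that $r_T\ge2$ and $r_T^{-1/2}\le\tau$ for every $T$ meeting $A$. We also require that every triangle within distance $k+2$ of $A$ which is not contained in $Q$ be at distance at least $3$ from $\{\langle x,\nu\rangle=0\}$. Such a triangle carries one of the two boundary ground states, so it has zero energy and zero excess.

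We divide the triangles meeting $A$ into three classes. The class $\mathcal B$ consists of those with $\Lambda_T>r_T^{-1/2}$. Among the others, $\mathcal W$ consists of those within distance $k$ of a wall triangle, and $\mathcal F$ of the remaining ones. By Lemmas~\ref{lem:phase} and~\ref{lem:bulk}, the maps $V_T$ with $T\in\mathcal W\cup\mathcal F$ define an $\S^1$-valued map $V$ that is continuous across common sides. The errors will be measured by
\[
\mathcal R:=\sum_{T\subset Q}(1+r_T)^{-1/4}\Delta_T\,.
\]

\step{1}{Integration over half-circles} Let $\rho\in(r_0,\ell/4)$ be such that the half-circle $\overline Q\cap\partial B_\rho(z^\pm)$ contains no lattice point and meets no triangle of $\mathcal B$. At its endpoints $V$ takes the values $1$ and $-\exp(3\iota\omega)$, whose distance in $\S^1$ is $3\mu$. The integral of $|\nabla V|$ over the half-circle is therefore at least $3\mu$. Each triangle of $\mathcal B$ excludes an interval of radii of length at most $1$. We multiply by $1/\rho$, integrate in $\rho$, and sum over $z^\pm$ to get
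\begin{equation}\label{eq:circles}
6\mu\log\ell-C\le\sum_{T\in\mathcal W\cup\mathcal F}\int_{T\cap A}\frac{|\nabla V|}r\d x+C\sum_{T\in\mathcal B}\frac1{r_T}\,.
\end{equation}

\step{2}{The classes $\mathcal B$ and $\mathcal W$} By the definition of $\mathcal B$,
\[
\sum_{T\in\mathcal B}\frac1{r_T}\le\sum_{T\in\mathcal B}r_T^{-1/2}\Lambda_T\le C\mathcal R\,.
\]
On $T\in\mathcal W$ we have $|\nabla V|\le Cr_T^{-\beta/2}$ by~\eqref{eq:dirichlet} and Lemma~\ref{lem:bulk}. Moreover, $T$ is within distance $k$ of a triangle contained in $Q$ with energy at least $1/C$. Hence~\eqref{eq:weighted} gives
\[
\sum_{T\in\mathcal W}\int_{T\cap A}\frac{|\nabla V|}r\d x\le C\sum_{T\subset Q}(1+r_T)^{-1-\beta/2}\,W_T\le C+C\mathcal R\,.
\]

\step{3}{The class $\mathcal F$} Let $\lambda:=\frac{2\mu}{\sqrt3\pi}$ and $w_T:=1-r_T^{-1/8}$. On $T\in\mathcal F$ we use Young's inequality in the form
\[
\lambda\frac{|\nabla V|}r\le\frac{w_T}{3\sqrt3}|\nabla V|^2+\frac{3\sqrt3\,\lambda^2}{4w_Tr^2}\,.
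\]
Since $1/w_T\le1+Cr^{-1/8}$ on $T$, we deduce from~\eqref{eq:dirichlet} that
\begin{equation}\label{eq:young}
\lambda\sum_{T\in\mathcal F}\int_{T\cap A}\frac{|\nabla V|}r\d x\le\frac12\sum_{T\in\mathcal F}w_T|\delta(T)|^2+\frac{3\sqrt3\pi}2\lambda^2\log\ell+C\,.
\end{equation}
In the sum on the right, each side $e$ is counted at most twice, and it belongs to exactly one leading triangle $T'$. We group the sides according to $T'$. For each $T'$ that occurs, we choose $T\in\mathcal F$ of maximal weight $w_T$ among those having a side in $T'$. The sides of $T'$ then contribute at most $w_T|\delta(T')|^2$, which we estimate by~\eqref{eq:pair}.

The pairs $\{T',T''\}$ are disjoint, and each $T$ is chosen at most three times. Both $T'$ and $T''$ touch $T$, so $w_T\le1-(1+r_{T'})^{-1/8}$, and the same holds with $T''$ in place of $T'$. Finally, $\Lambda_T^{3/2}\le r_T^{-1/4}\Lambda_T$ for $T\in\mathcal F$. Therefore
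\begin{equation}\label{eq:flat}
\frac12\sum_{T\in\mathcal F}w_T|\delta(T)|^2\le\sum_{T\subset Q}\big(1-(1+r_T)^{-1/8}\big)\Delta_T+C\mathcal R\,.
\end{equation}

\step{4}{Conclusion} We multiply~\eqref{eq:circles} by $\lambda$ and use Step~2, \eqref{eq:young}, and~\eqref{eq:flat}. This gives
\[
\Big(6\lambda\mu-\frac{3\sqrt3\pi}2\lambda^2\Big)\log\ell\le C+\sum_{T\subset Q}\Big(1-(1+r_T)^{-1/8}+C(1+r_T)^{-1/4}\Big)\Delta_T\,.
\]
The coefficient on the left equals $\frac{2\sqrt3}\pi\mu^2$. The factor in front of $\Delta_T$ is at most $1$, except for a bounded number of triangles. Since $\Delta_T\le18$, we obtain~\eqref{eq:goal}.
\end{proof}

\section{Upper bound}

\begin{proposition}\label{prop:upper}
There is an admissible $u$ such that
\[
F_1(u,Q)\le\Phi(\nu)\ell+\frac{2\sqrt3}\pi\mu^2\log\ell+C\,.
\]
\end{proposition}

\begin{proof}
We fix $\omega_0\in\frac\pi3+\frac{2\pi}3\Z$ with $|\omega-\omega_0|=\mu$.

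\step{1}{Straight walls} We recall the walls of~\cite{KU,Kor} in our notation. Fix $\alpha$ and let $h(x):=2\langle x,d_\alpha\rangle$. Then $h$ takes three consecutive integer values at the vertices of each triangle, and
\[
u^\pos=\exp(-2\pi\iota h/3)\,,\qquad u^\neg=\exp(2\pi\iota h/3)\,.
\]
We call $\{h=j+\frac12\}$ a \emph{wall line} if $j\in\Z$ and $\omega_0+\frac{2\pi}3(2j+1)\equiv\pi\pmod{2\pi}$. This condition determines $j$ modulo $3$, so the wall lines orthogonal to $d_\alpha$ are spaced $\frac32$ apart.

Let $v$ equal $u^\pos$ on one side of a wall line, either one, and $\exp(\iota\omega_0)u^\neg$ on the other. Then
\begin{equation}\label{eq:opposite}
v(x')=-v(x)\qquad\text{whenever }h(x)+h(x')=2j+1\,.
\end{equation}
The triangles crossed by the line pair up into rhombi, $2/\sqrt3$ of them per unit length. In each rhombus $R$ the short diagonal $[x;x']$ joins the levels $j$ and $j+1$, and the other two vertices $y,y'$ lie on the levels $j-1$ and $j+2$. Let $u=\exp(\iota\psi)v$ with $\psi$ real. By~\eqref{eq:opposite}, both $|u(x)+u(x')|$ and $|u(y)+u(y')|$ are at most the oscillation $\osc_R\psi$. Hence
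\begin{equation}\label{eq:rhombus}
\begin{split}
F_1(u,R)&=2+2|u(x)+u(x')|^2+2\langle u(x)+u(x'),u(y)+u(y')\rangle\\&\le2+4(\osc_R\psi)^2.
\end{split}
\end{equation}

\step{2}{A broken wall} Write $\nu=\lambda_1n_1+\lambda_2n_2$ with $\lambda_1,\lambda_2\ge0$, where $n_1\in\{\pm d_1,\pm d_2,\pm d_3\}$ and $n_2=\exp(-\iota\pi/3)n_1$. The maximum in the definition of $\Phi(\nu)$ is attained in the direction $n_1+n_2$, so
\begin{equation}\label{eq:linear}
\Phi(\nu)=\frac4{\sqrt3}(\lambda_1+\lambda_2)\,.
\end{equation}
Let $z_0:=z^-+\ell\lambda_1n_1^\perp=z^+-\ell\lambda_2n_2^\perp$, and consider the wedge
\[
K_0:=\{x\colon\langle x-z_0,n_1\rangle>0,\ \langle x-z_0,n_2\rangle>0\}\,.
\]
Its boundary crosses $Q$ along $\Gamma:=[z^-;z_0]\cup[z_0;z^+]$, which has length $(\lambda_1+\lambda_2)\ell$. Since $\langle\nu,n_i\rangle\ge\frac12$, it meets the lateral sides of $Q$ at angles of at least $\frac\pi6$. Moreover, $|\langle z_0,\nu\rangle|=\frac{\sqrt3}2\lambda_1\lambda_2\ell\le\frac{\ell}{2\sqrt3}$, so $\Gamma$ stays at a distance of order $\ell$ from the other two sides.

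We move each of the two lines bounding $K_0$ by at most $1$, so that they become wall lines, and we call $K$ the new wedge. Let $v:=u^\pos$ in $K$ and $v:=\exp(\iota\omega_0)u^\neg$ outside $K$. Then $v$ satisfies the boundary conditions with relative phase $\omega_0$, except at a bounded number of points near $z^\pm$. Apart from a bounded number of triangles near $z_0$ and $z^\pm$, each triangle in $Q$ either carries a ground state or belongs to a rhombus as in Step~1. These rhombi lie within a bounded distance of $\Gamma$, and their number is at most $\frac2{\sqrt3}(\lambda_1+\lambda_2)\ell+C$.

\step{3}{Correction of the phase} Let $Q':=Q^\nu_{\ell-8}$ and $\tilde z^\pm:=\pm\frac{\ell-8}2\nu^\perp$. Outside $Q'$ we set $\psi:=0$ where $\langle x,\nu\rangle\ge0$ and $\psi:=\omega-\omega_0$ elsewhere. In the half-discs $H^\pm:=Q'\cap B_{\ell/4}(\tilde z^\pm)$ we set
\[
\psi(x):=\frac{\omega-\omega_0}\pi\,\vartheta^\pm(x)\,,
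\]
where $\vartheta^\pm(x)\in[0,\pi]$ is the angle between $x-\tilde z^\pm$ and $\nu$. We extend $\psi$ continuously to the rest of $Q'$, with Lipschitz constant $C/\ell$ there. Then
\begin{equation}\label{eq:osc}
\osc_T\psi\le\frac C{1+r_T}\qquad\text{for every }T\subset Q\,.
\end{equation}
Let $u:=\exp(\iota\psi)v$. It becomes admissible after a change at a bounded number of points, which costs at most $C$.

\step{4}{Energy estimate} By~\eqref{eq:rhombus}, \eqref{eq:linear}, and~\eqref{eq:osc}, the rhombi contribute at most $\Phi(\nu)\ell+C$. Here we used that $(1+r_T)^{-2}$ has a bounded sum over the triangles within a bounded distance of a segment.

If $v$ is a ground state on $T$, then $\theta(T)\equiv\pm\theta^\circ+\delta$, where the entries of $\delta$ are the increments of $-\psi$ along the sides of $T$ and add up to zero. Hence $W_T=\frac12|\delta|^2+O(|\delta|^3)$. If moreover $T\subset H^\pm$ and $r_T\ge10$, we use $|\nabla\psi|=\mu/(\pi|x-\tilde z^\pm|)$ and $|\nabla^2\psi|\le C|x-\tilde z^\pm|^{-2}$ to get
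\[
W_T=\sqrt3\int_T|\nabla\psi|^2\d x+O(r_T^{-3})\,.
\]
These triangles contribute at most
\[
2\sqrt3\,\frac{\mu^2}{\pi^2}\,\pi\log\ell+C=\frac{2\sqrt3}\pi\mu^2\log\ell+C\,.
\]
Every other triangle carrying a ground state of $v$ either has $r_T\ge\ell/8$ or lies within a bounded distance of a lateral side of $Q$. By~\eqref{eq:osc} their total energy is at most $C$. Adding up the contributions proves the proposition.
\end{proof}

\end{document}
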